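\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\GP}{\mathbb{G}_P}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\BL}{\mathrm{BL}_1}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof for orthogonal moment problems]{A Short Proof of the
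Uniform Functional Central Limit Theorem for Orthogonal Moment Problems with
High-Dimensional Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Neyman orthogonality, continuum of moment conditions, uniform
inference, offset symmetrization, Lindeberg method, treatment effects}

\begin{abstract}
We give a short, self-contained proof of the main theorem of Belloni,
Chernozhukov, Fern\'andez-Val, and Hansen (2017). The theorem says that
estimators of a continuum of parameters, based on orthogonal moment conditions
with nuisance functions learned from the same sample, are asymptotically linear
and Gaussian uniformly in the data-generating process. Our proof rests on one
elementary inequality, which bounds an empirical process by a multiple of the
second moment plus a small remainder. The inequality gives an expansion of the
sample moments on the \emph{whole} parameter space, so that no preliminary rate
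is needed. Combined with Lindeberg's method, it also gives the uniform Gaussian
limit. We use no local maximal inequality, concentration inequality for suprema,
or Donsker theorem, and we impose no additional assumptions. The same tools yield
the companion theorem on treatment effects.
\end{abstract}

\maketitle

\section{Introduction}

To estimate the distributional or quantile effects of a policy, one must often
first estimate a whole family of regressions on many controls. Regularized
estimators of these regressions are biased, and they range over function classes
whose complexity grows with the sample size. Belloni, Chernozhukov,
Fern\'andez-Val, and Hansen (2017), henceforth BCFH, showed that neither feature
matters to first order when the target parameters solve Neyman orthogonal moment
conditions. Their central result, Theorem 5.1, is a functional central limit
theorem for a continuum of such parameters. It holds uniformly in the law $P$ of
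the data, allows non-smooth moment functions, and requires no sample splitting.

The original proof makes two passes. A maximal inequality first gives a
preliminary rate. The parameter space is then localized at that rate, and the
inequality is applied again to obtain a linear representation. The inequality is
imported from Chernozhukov, Chetverikov, and Kato (2014), where it is derived
from chaining, contraction, and moment inequalities for suprema. The Gaussian
limit comes from a separate development: an equicontinuity theorem for
triangular arrays, a compactness argument along subsequences, and a calculus of
covering numbers.

The \textit{first contribution} of this paper is a proof that needs none of
these results and makes one pass. Its only tool for suprema of empirical
processes is a bound of the form
\begin{equation}\label{eq:intro}
|(\En-P)f|\leq 2\lambda Pf^2+R\qquad\text{for all }f\in\mF,
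\end{equation}
where $\lambda>0$ is at our disposal and $R$ does not depend on $f$. We prove it
with one symmetrization, one net, and the inequality $\cosh x\leq e^{x^2/2}$.
The term $Pf^2$ does the work of localization. When $f$ is the difference between
the score at a trial value $\theta$ and the true score, $Pf^2$ is bounded by a
multiple of the distance from $\theta$ to the truth, plus a nuisance error. For
small $\lambda$ the identification condition absorbs this term, however far
$\theta$ is from the truth, and the root-$n$ rate follows at once. A second
choice of $\lambda$ reduces the Gaussian limit to a central limit theorem on a
finite grid. Uniformity in $P$ is automatic because the bounds are
non-asymptotic.

The \textit{second contribution} is a proof, from the same two lemmas, of the
treatment effects result in Theorem 4.1 of BCFH. We treat it separately because
its hypotheses are not literally a special case of the general ones. We do not
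revisit the bootstrap, delta method, or Lasso results of BCFH.

\subsection*{Links to the literature}
The closest work is BCFH itself and its extension to many functional parameters
by Belloni, Chernozhukov, Chetverikov, and Wei (2018), which also proceeds by a
preliminary rate and localization. Chen and Chiang (2026) carry localization over
to multiway clustered data by means of new local maximal inequalities. Other
arguments avoid such inequalities by changing the problem. Cross-fitting changes
the estimator (Chernozhukov et al., 2018; Syrgkanis, 2017), and stability
conditions change the hypotheses on the learner (Chen, Syrgkanis, and Austern,
2022).

The individual devices we use are known. Symmetrization with a negative offset
comes from statistical learning; see Wegkamp (2003), Lecu\'e and Mitchell (2012),
Zhivotovskiy and Hanneke (2016), Vijaykumar (2021), and especially Liang, Rakhlin,
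and Sridharan (2015). Our Lemma \ref{lem:offset} adapts their argument to an
unbounded envelope. Gaussian approximation through a growing grid goes back to
Dudley and Philipp (1983) and was refined by Berthet and Mason (2006). We use the
replacement method of Lindeberg (1922) in place of their couplings, and the
chaining of Dudley (1967) to construct the Gaussian limit. Remainders
proportional to the distance from the truth appear in Huber (1967). The
comparison of an approximate solution with the root of the linearized equation
is the argument of Pakes and Pollard (1989), and BCFH use it as well. What we add
is the observation that (\ref{eq:intro}) supplies both a global expansion and
the Gaussian limit, so that the remaining machinery can be removed.

\subsection*{Plan of the Paper}
Section \ref{sec:general} states the general theorem, and Section \ref{sec:te}
states the treatment effects theorem. Appendix \ref{app:notation} fixes notation.
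Appendices \ref{app:offset}--\ref{app:main} contain the complete proof of the
general theorem, and Appendix \ref{app:te} proves the application.

\section{General Theory: Moment Condition Problems with Estimated Nuisance
Functions}\label{sec:general}

\subsection{Setting}
Let $W_1,\dots,W_n$ be i.i.d.\ copies of a random element $W$ with law
$P\in\mP_n$. For each $u$ in a semi-metric space $(\mU,d_\mU)$, let $W_u$ be a
random vector that is a measurable function of $W$, and let $Z_u$ be a subvector
of $W_u$. The target $\theta_u\in\Theta_u\subset\Theta\subset\R^{d_\theta}$
satisfies
\begin{equation}\label{eq:moment}
\Ep_P[\psi_u(W_u,\theta_u,h_u(Z_u))]=0 .
\end{equation}
Here $\psi_u=(\psi_{uj})_{j=1}^{d_\theta}$ is Borel measurable, and the nuisance
function $h_u$ is a measurable map with $h_u(z)$ in a convex set
$T_u(z)\subset\R^{d_t}$. The dimensions $d_\theta$ and $d_t$ are fixed. We
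abbreviate
\begin{gather*}
\psi_u(\theta,h):=\psi_u(W_u,\theta,h(Z_u)),\qquad
\psi_u^0:=\psi_u(\theta_u,h_u),\qquad M_u(\theta):=P\psi_u(\theta,h_u),\\
\mu_{uj}(\nu):=\Ep_P[\psi_{uj}(W_u,\nu)\mid Z_u],\qquad
\nu=(\theta,t)\in\Theta_u\times T_u(Z_u).
\end{gather*}
Given estimators $\hat h_u$, which may use the whole sample, put
$\hat M_u(\theta):=\En\psi_u(\theta,\hat h_u)$. The estimators
$\hat\theta_u\in\Theta_u$ are any points such that, for all $u\in\mU$,
\begin{equation}\label{eq:estimator}
\|\hat M_u(\hat\theta_u)\|\leq\inf_{\theta\in\Theta_u}\|\hat M_u(\theta)\|
+\epsilon_n,\qquad \epsilon_n=o(n^{-1/2}).
\end{equation}

\subsection{Regularity Conditions and Results}
Fix positive constants $\delta,c_0,c,C,\alpha_1,\alpha_2$, exponents
$\alpha\in[1,2]$ and $q\geq3$, and positive sequences $\delta_n,\Delta_n,\tau_n$
tending to zero. The following conditions are imposed for all $n\geq n_0$,
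$P\in\mP_n$, $u\in\mU$, and $j\leq d_\theta$.

\begin{assumption}[Moment condition problem]\label{ass:1}
(i) Equation (\ref{eq:moment}) holds, $\Theta$ is compact, and $\Theta_u$
contains the ball of radius $\delta$ around $\theta_u$.
(ii) The map $\mu_{uj}$ is a.s.\ twice continuously differentiable.
(iii) For every $h$ in the set $\mH_{un}$ of Assumption \ref{ass:3},
\[
\Ep_P\big[\partial_t\mu_{uj}(\theta_u,h_u(Z_u))\{h(Z_u)-h_u(Z_u)\}\big]=0 .
\]
(iv) The singular values of $J_u:=\partial_\theta M_u(\theta_u)$ lie in $[c,C]$,
and $\|M_u(\theta)\|\geq\frac12(\|J_u(\theta-\theta_u)\|\wedge c_0)$ for all
$\theta\in\Theta_u$.
\end{assumption}

\begin{assumption}[Entropy and smoothness]\label{ass:2}
(i) The envelope $F_0:=\sup_{u,j,\nu}|\psi_{uj}(W_u,\nu)|$ is measurable, with
$\|F_0\|_{P,q}\leq C$. The class $\mF_0:=\{\psi^0_{uj}:u\in\mU,\ j\leq
d_\theta\}$ is suitably measurable, and
$\log N(\epsilon,\mF_0,F_0)\leq C\log(e/\epsilon)$ for $0<\epsilon\leq1$.
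(ii) For all coordinates $k,l$ of $\nu$:
\begin{itemize}
\item[(a)] a.s., $\Ep_P[\{\psi_{uj}(W_u,\nu)-\psi_{uj}(W_u,\bar\nu)\}^2\mid Z_u]
\leq C\|\nu-\bar\nu\|^\alpha$ for all $\nu,\bar\nu$;
\item[(b)] $P(\psi^0_{uj}-\psi^0_{\bar uj})^2\leq Cd_\mU(u,\bar u)^{\alpha_1}$
and $\|J_u-J_{\bar u}\|\leq Cd_\mU(u,\bar u)^{\alpha_2}$ for all $\bar u\in\mU$;
\item[(c)] $\Ep_P\sup_\nu|\partial_{\nu_k}\mu_{uj}(\nu)|^2\leq C$;
\item[(d)] $\sup_\nu|\partial_{\nu_k}\partial_{\nu_l}\mu_{uj}(\nu)|\leq C$ a.s.
\end{itemize}
\end{assumption}

\begin{assumption}[Estimation of nuisance functions]\label{ass:3}
With probability at least $1-\Delta_n$, $\hat h_u\in\mH_{un}$ for all $u$. Here
$\mH_{un}$ is a non-random set of measurable maps $h$ with $h(z)\in T_u(z)$ and
$\max_{m\leq d_t}\|h_m-h_{um}\|_{P,2}\leq\tau_n$. The class
\[
\mF_1:=\{\psi_{uj}(\theta,h):u\in\mU,\ j\leq d_\theta,\ \theta\in\Theta_u,\
h\in\mH_{un}\}
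\]
is suitably measurable, has a measurable envelope $F_1\leq F_0$, and satisfies
$\log N(\epsilon,\mF_1,F_1)\leq s_n\log(a_n/\epsilon)$ for $0<\epsilon\leq1$,
where $s_n\geq1$ and $a_n\geq n\vee e$. With $H_n:=s_n\log a_n$,
\begin{equation}\label{eq:growth}
\sqrt n\,\tau_n^2\leq\delta_n,\qquad
\tau_n^{\alpha/2}\sqrt{H_n}+n^{1/q-1/2}H_n\log n\leq\delta_n .
\end{equation}
\end{assumption}

\begin{theorem}[\textbf{Uniform Functional Central Limit Theorem; Theorem 5.1 of
BCFH}]\label{thm:main}
Let Assumptions \ref{ass:1}--\ref{ass:3} and (\ref{eq:estimator}) hold, and put
$\bar\psi_u:=-J_u^{-1}\psi_u^0$. Then, in $\ell^\infty(\mU)^{d_\theta}$ and
uniformly in $P\in\mP_n$,
\[
\sqrt n(\hat\theta_u-\theta_u)_{u\in\mU}=(\Gn\bar\psi_u)_{u\in\mU}+o_P(1),
\qquad
(\Gn\bar\psi_u)_{u\in\mU}\rightsquigarrow Z_P:=(\GP\bar\psi_u)_{u\in\mU}.
\]
The paths of $Z_P$ are a.s.\ uniformly continuous on $(\mU,d_\mU)$. Moreover,
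with suprema over $P\in\bigcup_{n\geq n_0}\mP_n$,
\begin{equation}\label{eq:paths}
\sup_P\Ep_P\sup_u\|Z_P(u)\|<\infty,\qquad
\lim_{r\to0}\sup_P\Ep_P\sup_{d_\mU(u,\bar u)\leq r}\|Z_P(u)-Z_P(\bar u)\|=0 .
\end{equation}
\end{theorem}

\begin{remark}[\textbf{Relation to the original hypotheses}]
Every condition above is contained in Assumptions 5.1--5.3 of BCFH. Those
assumptions also require $q\geq4$, an entropy bound for $\mU$, at most polynomial
decay of the sequences, and the lower bound
$\tau_n\geq\sqrt{H_n/n}+n^{1/q-1}H_n$ that serves their preliminary rate. We do
not need these further conditions.
\end{remark}

\begin{remark}[\textbf{A weaker growth condition}]
The second inequality in (\ref{eq:growth}) is used only to produce a sequence
$\lambda_n$ satisfying (\ref{eq:lambda}) below. Such a sequence exists whenever
$\tau_n^\alpha H_n\to0$ and $H_n=o(n^{(q-2)/(2q-2)})$: let
$\sqrt n\lambda_n/H_n\to\infty$ slowly enough. For $q=4$ this allows
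$H_n=o(n^{1/3})$ in place of $H_n=o(n^{1/4}/\log n)$.
\end{remark}

\section{Application: Reduced-Form Parameters for Local Treatment
Effects}\label{sec:te}

Now let the observed variables be outcomes $(Y_u)_{u\in\mU}$, a binary treatment
$D$, a binary instrument $Z$, and covariates $X$. Put
\[
\mV_u:=\{Y_u,\ 1(D=0)Y_u,\ 1(D=0),\ 1(D=1)Y_u,\ 1(D=1)\},\qquad
\mV:=\textstyle\bigcup_u\mV_u .
\]
For $V\in\mV$ and $z\in\{0,1\}$, define $g_{Vz}(x):=\Ep_P[V\mid Z=z,X=x]$ and
$m_z(x):=P(Z=z\mid X=x)$. The local average, distribution, and quantile effects
studied by BCFH are functionals of
\[
\rho_u:=(\alpha_V(0),\alpha_V(1),\gamma_V)_{V\in\mV_u},\qquad
\alpha_V(z):=\Ep_Pg_{Vz}(X),\qquad\gamma_V:=\Ep_PV .
\]

Let $b(x)\in\R^p$ be a dictionary, and let $b(z,x):=((1-z)b(x)',zb(x)')'$. Each
of the links $\Lambda_V,\Lambda_Z$ is the identity, the probit or logistic link,
or one minus the probit or logistic link. Given coefficient estimates
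$\bar\beta_V$ and $\bar\beta_Z$, set $\hat g_{Vz}:=\Lambda_V(b(z,\cdot)'
\bar\beta_V)$, $\hat m_1:=\Lambda_Z(b'\bar\beta_Z)$, and
$\hat m_0:=1-\hat m_1$. With
\[
\varphi_{Vz}(g,m):=\frac{1(Z=z)\{V-g(X)\}}{m(X)}+g(X),
\]
the estimator $\hat\rho_u$ has components
$\hat\alpha_V(z):=\En\varphi_{Vz}(\hat g_{Vz},\hat m_z)$ and
$\hat\gamma_V:=\En V$. Let $\psi^\rho_u$ be the vector with corresponding
components $\varphi_{Vz}(g_{Vz},m_z)-\alpha_V(z)$ and $V-\gamma_V$.

\begin{assumption}[Overlap and approximate sparsity]\label{ass:te}
Fix $c'\in(0,1/2)$ and $\omega_n\to0$. The following hold uniformly in
$n\geq n_0$, $P\in\mP_n$, and $V\in\mV$.
(i) The space $\mU$ is Polish, $Y_u$ is jointly measurable in $(W,u)$,
$F_Y:=\sup_u|Y_u|\leq C$, and
$\log N(\epsilon,\{Y_u\},F_Y)\leq C\log(e/\epsilon)$ for $0<\epsilon\leq1$. Also
$\sup_{d_\mU(u,\bar u)\leq r}\|Y_u-Y_{\bar u}\|_{P,2}\to0$ as $r\to0$.
(ii) $c'\leq m_1\leq1-c'$ and $\|b(X)\|_\infty\leq K_n$.
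(iii) There are $\beta_V,\beta_Z$ with $\|\beta_V\|_0+\|\beta_Z\|_0\leq s$ such
that the errors $g_{VZ}(X)-\Lambda_V(b(Z,X)'\beta_V)$ and
$m_1(X)-\Lambda_Z(b(X)'\beta_Z)$ are at most $\delta_nn^{-1/4}$ in $L^2(P)$ and
at most $\omega_n$ in absolute value. Here $s\geq1$ and
$s\log(p\vee n)=o(\sqrt n)$.
(iv) With probability at least $1-\Delta_n$, for all $V$ simultaneously,
\begin{gather*}
\|\bar\beta_V\|_0+\|\bar\beta_Z\|_0\leq Cs,\qquad
K_n\|\bar\beta_V-\beta_V\|_1+K_n\|\bar\beta_Z-\beta_Z\|_1\leq\omega_n,\\
\|b(Z,X)'(\bar\beta_V-\beta_V)\|_{\Pn,2}
+\|b(X)'(\bar\beta_Z-\beta_Z)\|_{\Pn,2}\leq\delta_nn^{-1/4}.
\end{gather*}
\end{assumption}

These conditions are contained in Assumptions 4.1 and 4.2 of BCFH. As in their
proof, the uniform bounds are understood to hold outside a single null set, and
$g_{Vz}$ is computed from a regular conditional law of $W$ given $(Z,X)$. Their
assumption that empirical and population norms agree on sparse vectors is not
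needed.

\begin{theorem}[\textbf{Gaussian Limit for the Reduced-Form Process; Theorem 4.1
of BCFH}]\label{thm:te}
Under Assumption \ref{ass:te}, in $\ell^\infty(\mU)^{15}$ and uniformly in
$P\in\mP_n$,
\[
\sqrt n(\hat\rho_u-\rho_u)_{u\in\mU}=(\Gn\psi^\rho_u)_{u\in\mU}+o_P(1)
\rightsquigarrow Z_P:=(\GP\psi_u^\rho)_{u\in\mU},
\]
and $Z_P$ satisfies (\ref{eq:paths}).
\end{theorem}

\appendix

\section{Notation}\label{app:notation}

We write $Pf=\int f\,dP$, $\Pn$ for the empirical measure, $\En f=\Pn f$, and
$\Gn=\sqrt n(\En-P)$. The process $\GP$ is centered Gaussian with the covariance
of $\Gn$. Conditional expectations are computed from regular conditional laws.
The relation $a\lesssim b$ means $a\leq Ab$, where $A$ depends only on the fixed
constants in the hypotheses (including $\Theta$ and the dimensions), and not on
$n$, $P$, or $u$. All $O_P$ and $o_P$ statements are uniform in $P\in\mP_n$, in
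outer probability. Let $\BL$ be the set of $1$-Lipschitz functions with values in
$[0,1]$. Uniform weak convergence $X_{n,P}\rightsquigarrow X_P$ means
$\sup_{P\in\mP_n}\sup_{h\in\BL}|\Ep_P^*h(X_{n,P})-\Ep_Ph(X_P)|\to0$. It is
preserved by adding an $o_P(1)$ term.

For a class $\mF$ with envelope $F$, let $N(\epsilon,\mF,F)$ be the supremum,
over finitely discrete probability measures $Q$, of the number of $L^2(Q)$-balls
of radius $\epsilon\|F\|_{Q,2}$ needed to cover $\mF$. This number can only
decrease when $F$ is enlarged. Subtracting centers shows that, for classes with a
common envelope $F$,
\begin{equation}\label{eq:diff}
N(\epsilon,\mF-\mF',2F)\leq N(\epsilon,\mF,F)\,N(\epsilon,\mF',F).
\end{equation}
As in BCFH, \emph{suitably measurable} means image admissible Suslin. This
property passes to classes of differences and makes the suprema in Appendix
\ref{app:offset} universally measurable, so that Fubini's theorem applies to them
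(Dudley, 1999, Section 5.3).

\section{Key Tools I: An Offset Inequality}\label{app:offset}

\begin{lemma}[\textbf{Offset Inequality}]\label{lem:offset}
Let $\mF$ be suitably measurable with a measurable envelope $F\in L^2(P)$, and
let $N:=N(1/n,\mF,F)<\infty$. For every $\lambda>0$ there is a random variable
$R\geq0$ such that
\[
|(\En-P)f|\leq2\lambda Pf^2+R\qquad\text{for all }f\in\mF,
\]
and
\[
\Ep R\leq\frac{4\log(3N)}{\lambda n}+\frac{10\|F\|_{P,2}}{n}
+2P[F1\{\lambda F>1\}].
\]
The last term is at most $2\lambda^{q-1}PF^q$ for every $q\geq1$.
\end{lemma}

\textbf{Proof.}
Let $\mG$ consist of $0$ and the functions $\pm\lambda f1\{\lambda F\leq1\}$,
$f\in\mF$. These take values in $[-1,1]$. Define
\[
A:=\sup_{g\in\mG}\{(\En-P)g-2Pg^2\}
=\sup_{g\in\mG}\{(\En-P)(g+g^2)-(\En+P)g^2\}.
\]
The first claim holds with $R:=A/\lambda+(\En+P)[F1\{\lambda F>1\}]$, so it
remains to bound $\Ep A$.

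In the second expression for $A$, replace $P$ by the empirical mean of an
independent sample $W_1',\dots,W_n'$. By Jensen's inequality this can only
increase the expectation. Exchanging $W_i$ and $W_i'$ changes the sign of the
$i$th term of the first sum and leaves the second sum unchanged. Making these
exchanges according to independent random signs $\varepsilon_i$, and then
separating the two samples, gives
\[
\Ep A\leq\frac2n\,\Ep\sup_{g\in\mG}\sum_{i=1}^n\ell_i(g(W_i)),\qquad
\ell_i(x):=\varepsilon_i(x+x^2)-x^2 .
\]
Condition on the data. Each vector $(g(W_i))_{i\leq n}$ is within root-mean-square
distance $\lambda\|F\|_{\Pn,2}/n$ of one of at most $3N$ points. After projection
we may take these points in $[-1,1]^n$. Since $\ell_i$ is $5$-Lipschitz on
$[-1,1]$, passing to the nearest point changes the sum by at most
$5\lambda\|F\|_{\Pn,2}$. For $|x|\leq1$ we have $|x+x^2|\leq2|x|$, and hence
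\[
\Ep\,e^{\ell_i(x)/2}\leq\cosh(x)\,e^{-x^2/2}\leq1 .
\]
By independence and Jensen's inequality, the maximum of $\sum_i\ell_i(x_i)$ over
the $3N$ points has expectation at most $2\log(3N)$. Therefore
$\Ep A\leq\{4\log(3N)+10\lambda\|F\|_{P,2}\}/n$. \qed

\section{Key Tools II: A Central Limit Theorem Uniform in $P$}\label{app:clt}

\begin{lemma}[\textbf{Uniform Gaussian Approximation}]\label{lem:clt}
Let $\mF=\{f_t:t\in T\}$ be suitably measurable with a measurable envelope $F$.
Suppose that, for some $K\geq1$, $\|F\|_{P,3}\leq K$ and
$\log N(\epsilon,\mF,F)\leq K\log(e/\epsilon)$ for $0<\epsilon\leq1$. Put
$\varrho(t,t'):=\|f_t-f_{t'}\|_{P,2}$. Then $(\GP f_t)_{t\in T}$ has a tight
version $G$ in $\ell^\infty(T)$ with uniformly $\varrho$-continuous paths. With
constants that depend only on $K$,
\begin{itemize}
\item[(a)] $\Ep\sup_t|G_t|\lesssim1$, and
$\Ep\sup_{\varrho(t,t')\leq r}|G_t-G_{t'}|\lesssim r\sqrt{\log(e/r)}$ for
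$0<r\leq1$;
\item[(b)] $\sup_{h\in\BL}|\Ep^*h((\Gn f_t)_{t\in T})-\Ep h(G)|
\lesssim n^{-1/(24K)}\log(en)$.
\end{itemize}
In particular, $\sup_t|\Gn f_t|=O_P(1)$.
\end{lemma}

\textbf{Proof.}
\textsc{Step 1.} (Grids). Take finitely many functions in $\mF$ that are pairwise
more than $r\leq1$ apart in $L^2(P)$. By the law of large numbers they are also
more than $r$ apart under some empirical measure $Q$ with $\|F\|_{Q,2}\leq2K$. An
$L^2(Q)$-ball of radius $r/2$ contains at most one of them, so there are at most
$(4eK/r)^K$. Maximal separated sets therefore give, for $k\geq0$, sets
$T_k\subset T$ and maps $\pi_k:T\to T_k$ with
\[
\varrho(t,\pi_kt)\leq2^{-k},\qquad|T_k|\lesssim2^{Kk}.
\]

\textsc{Step 2.} (The limit process). Start with any version $G$. Let $D_k$ be the
maximum of $|G_v-G_w|$ over $v,w\in T_k\cup T_{k+1}$ with
$\varrho(v,w)\leq3\cdot2^{-k}$. The maximum absolute value of $m$ centered normal
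variables with variances at most $\sigma^2$ has mean at most
$\sigma\sqrt{2\log(2m)}$. Hence $\Ep D_k\lesssim2^{-k}\sqrt{k+1}$, which is
summable. It follows that $G_{\pi_kt}$ converges uniformly in $t$, a.s. Its limit
in mean square is $G_t$, so we may redefine $G$ as this uniform limit. As a
uniform limit of finite-dimensional processes, $G$ is tight. Moreover,
\[
\sup_t|G_t-G_{\pi_kt}|\leq\sum_{l\geq k}D_l,\qquad
\sup_{\varrho(t,t')\leq2^{-k}}|G_t-G_{t'}|\leq3\sum_{l\geq k}D_l .
\]
This proves uniform continuity and (a).

\textsc{Step 3.} (Reduction to one grid). Fix $k$ and let $r=2^{-k}$. Apply Lemma
\ref{lem:offset} to $\mF-\mF$, with $q=3$ and $\lambda=1/(r\sqrt n)$. In view of
(\ref{eq:diff}),
\[
\Ep^*\sup_t|\Gn(f_t-f_{\pi_kt})|\leq\sqrt n\,(2\lambda r^2+\Ep R)
\lesssim r\log(en)+r^{-2}n^{-1/2}.
\]
The corresponding error for $G$ is $\lesssim r\sqrt{\log(e/r)}$ by (a).

\textsc{Step 4.} (Lindeberg replacement). Let $m=|T_k|$ and $h\in\BL$. The
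function $\phi(x):=h((x_{\pi_kt})_{t\in T})$ on $\R^{T_k}$ is $1$-Lipschitz with
values in $[0,1]$. Put $\phi_\eta(x):=\Ep\phi(x+\eta\zeta)$, where
$\zeta\sim N(0,I_m)$. Then $|\phi_\eta-\phi|\leq\eta\sqrt m$. Differentiating the
normal density three times in a direction $v$ gives
\[
|\partial_v^3\phi_\eta(x)|
=\eta^{-3}\big|\Ep\big[\phi(x+\eta\zeta)\{(v'\zeta)^3-3\|v\|^2v'\zeta\}\big]\big|
\lesssim\eta^{-3}\|v\|^3 .
\]
Let $X_i:=(f_t(W_i)-Pf_t)_{t\in T_k}$, and let $Y_i$ be independent copies of
$(G_t)_{t\in T_k}$, independent of the data. The vectors $X_i$ and $Y_i$ have the
same mean and covariance, and $\Ep\|X_i\|^3+\Ep\|Y_i\|^3\lesssim m^{3/2}$. In
$\Ep\phi_\eta(n^{-1/2}\sum_iX_i)$, replace $X_i$ by $Y_i$ one index at a time. The
Taylor terms of order at most two cancel, so each replacement costs
$\lesssim\eta^{-3}(m/n)^{3/2}$. With $\eta=n^{-1/8}$ we obtain
\[
\big|\Ep\phi\big((\Gn f_t)_{t\in T_k}\big)-\Ep\phi\big((G_t)_{t\in T_k}\big)\big|
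\lesssim\eta\sqrt m+\eta^{-3}m^{3/2}n^{-1/2}\lesssim r^{-3K/2}n^{-1/8}.
\]
Add the errors from Step 3 and choose $r$ within a factor of two of
$n^{-1/(24K)}$. This proves (b). For the last claim, apply (a) and (b) to
$h(x)=1\wedge(\|x\|_\infty/L)$ with $L$ large. \qed

\section{Proofs for Section \ref{sec:general}}\label{app:main}

\subsection{Proof of Theorem \ref{thm:main}}
Write $S_u:=\Gn\psi_u^0=\sqrt n\,\En\psi_u^0$.

\textsc{Step 1.} (The Gaussian limit). Lemma \ref{lem:clt} applies to $\mF_0$,
with the same $K$ for all $n$ and $P$. Hence $\sup_u\|S_u\|=O_P(1)$, and $(S_u)_u$
converges weakly to $(G_u)_u:=(\GP\psi_u^0)_u$ uniformly in $P$. The linear map
$(x_u)_u\mapsto(-J_u^{-1}x_u)_u$ has norm $\lesssim1$, so it carries this
convergence into $(\Gn\bar\psi_u)_u\rightsquigarrow Z_P$. Since
$J_u^{-1}-J_{\bar u}^{-1}=J_u^{-1}(J_{\bar u}-J_u)J_{\bar u}^{-1}$,
\[
\|Z_P(u)-Z_P(\bar u)\|\lesssim\|G_u-G_{\bar u}\|
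+\|J_u-J_{\bar u}\|\sup_v\|G_v\| .
\]
Uniform continuity and (\ref{eq:paths}) now follow from Lemma \ref{lem:clt} and
Assumption \ref{ass:2}(ii)(b).

\textsc{Step 2.} (Population bounds). Let $\theta\in\Theta_u$, $h\in\mH_{un}$,
and $r:=\|\theta-\theta_u\|$. Note that $r\lesssim1$, because $\Theta$ is
compact. We claim that, for a constant $c_1>0$,
\begin{align}
&\|M_u(\theta)\|\geq c_1r,\qquad\text{and}\qquad
\|M_u(\theta)-J_u(\theta-\theta_u)\|\lesssim r^2\ \text{ if }r<\delta,
\label{eq:pop1}\\
&P\|\psi_u(\theta,h)-\psi_u^0\|^2\lesssim r+\tau_n^\alpha,\label{eq:pop2}\\
&\|P\psi_u(\theta,h)-M_u(\theta)\|\lesssim\tau_nr+\tau_n^2.\label{eq:pop3}
\end{align}
The first bound in (\ref{eq:pop1}) follows from Assumption \ref{ass:1}(iv) and
$r\lesssim1$. The second is Taylor's formula for $\mu_{uj}$, with Assumption
\ref{ass:2}(ii)(d). By Assumption \ref{ass:2}(ii)(a) and Jensen's inequality
($\alpha\leq2$), the left side of (\ref{eq:pop2}) is
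$\lesssim r^\alpha+\tau_n^\alpha$, and $r^\alpha\lesssim r$ because
$\alpha\geq1$.

For (\ref{eq:pop3}), expand $\mu_{uj}(\theta,\cdot)$ on the convex set $T_u(Z_u)$
and subtract the term that vanishes by orthogonality. Suppressing the argument
$Z_u$,
\[
P\psi_{uj}(\theta,h)-M_{uj}(\theta)
=\Ep_P\big[\{\partial_t\mu_{uj}(\theta,h_u)-\partial_t\mu_{uj}(\theta_u,h_u)\}
(h-h_u)\big]+O(\tau_n^2).
\]
The term in braces has $L^2(P)$ norm $\lesssim r$. This holds by Assumption
\ref{ass:2}(ii)(d) if $r<\delta$, and by Assumption \ref{ass:2}(ii)(c) if
$r\geq\delta$. The Cauchy--Schwarz inequality gives (\ref{eq:pop3}).

\textsc{Step 3.} (A global expansion). Put $\lambda_n:=H_n/(\delta_n\sqrt n)$. For
$n\geq3$, (\ref{eq:growth}) gives $\lambda_n\leq n^{-1/q}$ and
$\tau_n^\alpha H_n\leq\delta_n^2$. Therefore
\begin{equation}\label{eq:lambda}
\lambda_n\to0,\qquad\frac{H_n}{\sqrt n\,\lambda_n}\to0,\qquad
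\sqrt n\,\lambda_n^{q-1}\to0,\qquad\sqrt n\,\lambda_n\tau_n^\alpha\to0 .
\end{equation}
Apply Lemma \ref{lem:offset} with this $\lambda_n$ to $\mF_1-\mF_0$, with envelope
$2F_0$. By (\ref{eq:diff}) and $a_n\geq n\vee e$ we have $\log(3N)\lesssim H_n$,
so $\sqrt n\,\Ep R\to0$. For every $u$, $\theta\in\Theta_u$, and $h\in\mH_{un}$,
\[
\sqrt n\{\En\psi_u(\theta,h)-M_u(\theta)\}-S_u
=\Gn\{\psi_u(\theta,h)-\psi_u^0\}+\sqrt n\{P\psi_u(\theta,h)-M_u(\theta)\}.
\]
By the lemma, (\ref{eq:pop2}), and (\ref{eq:pop3}), the norm of the right side is
\[
\lesssim(\lambda_n+\tau_n)\sqrt n\,\|\theta-\theta_u\|
+\sqrt n\,(\lambda_n\tau_n^\alpha+\tau_n^2+R).
\]
With probability at least $1-\Delta_n$ we may take $h=\hat h_u$. Thus, for a
non-random sequence $\kappa_n\to0$,
\begin{equation}\label{eq:global}
\big\|\sqrt n\,\hat M_u(\theta)-S_u-\sqrt n\,M_u(\theta)\big\|
\leq\kappa_n\sqrt n\,\|\theta-\theta_u\|+o_P(1)
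\qquad\text{for all }u\in\mU,\ \theta\in\Theta_u,
\end{equation}
where the $o_P(1)$ term depends on neither $u$ nor $\theta$.

\textsc{Step 4.} (Solving the equation). All remainders in this step are uniform
in $u$. Suppose that random points $\check\theta_u$ satisfy
$\sup_u\|\check\theta_u-\theta_u\|=O_P(n^{-1/2})$. With probability tending to one
they lie in the balls of Assumption \ref{ass:1}(i), and (\ref{eq:global}) and
(\ref{eq:pop1}) give
\begin{equation}\label{eq:local}
\sqrt n\,\hat M_u(\check\theta_u)
=S_u+J_u\sqrt n(\check\theta_u-\theta_u)+o_P(1).
\end{equation}
For $\check\theta_u=\theta_u-J_u^{-1}S_u/\sqrt n$ the right side is $o_P(1)$.
Hence $\sqrt n\,\hat M_u(\hat\theta_u)=o_P(1)$ by (\ref{eq:estimator}). Now use
(\ref{eq:global}) at $\theta=\hat\theta_u$, together with the lower bound in
(\ref{eq:pop1}):
\[
(c_1-\kappa_n)\sqrt n\,\|\hat\theta_u-\theta_u\|\leq\|S_u\|+o_P(1)=O_P(1).
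\]
So (\ref{eq:local}) applies to $\hat\theta_u$ itself, and yields
$\sqrt n(\hat\theta_u-\theta_u)=-J_u^{-1}S_u+o_P(1)=\Gn\bar\psi_u+o_P(1)$. \qed

\section{Proofs for Section \ref{sec:te}}\label{app:te}

\subsection{Proof of Theorem \ref{thm:te}}
All classes in this proof are uniformly bounded, and we give them constant
envelopes. They are suitably measurable because they are jointly measurable in
$W$ and a Polish parameter. We use one textbook fact. If $\mathcal L$ is a vector
space of measurable functions of dimension $k\geq1$ and $\chi:\R\to[-B,B]$ is
monotone, then $\log N(\epsilon,\chi\circ\mathcal L,B)\leq Ak\log(e/\epsilon)$
for an absolute constant $A$ (van der Vaart and Wellner, 1996, Theorem 2.6.7 and
Lemmas 2.6.15 and 2.6.18).

On the range $|V|,|g|\leq C+2$, $m\geq c'/2$, the score $\varphi_{Vz}(g,m)$ is
bounded and Lipschitz in $(V,g,m)$. Nets for the three arguments therefore combine
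into a net for the scores.

\textsc{Step 1.} (The Gaussian limit). The class $\mV$ has log covering numbers
$\lesssim\log(e/\epsilon)$. By the packing argument in Step 1 of Lemma
\ref{lem:clt}, this holds under every probability measure. Given a law $Q$ for
$X$, let $\bar Q$ be the law of $W$ obtained by drawing $x\sim Q$ and then $W$
given $(Z,X)=(z,x)$. Jensen's inequality gives
$\|g_{Vz}-g_{V'z}\|_{Q,2}\leq\|V-V'\|_{\bar Q,2}$. Thus the same entropy bound
holds for $\{g_{Vz}\}$, and hence for the true scores. By Jensen's inequality and
overlap, $\|\psi_u^\rho-\psi^\rho_{\bar u}\|_{P,2}\lesssim\|Y_u-Y_{\bar u}\|_{P,2}$.
Lemma \ref{lem:clt}, applied to the scores before centering, gives
$(\Gn\psi_u^\rho)_u\rightsquigarrow Z_P$ and (\ref{eq:paths}).

\textsc{Step 2.} (Nuisance rates). Let $H:=s\log(p\vee n)$. Consider the functions
$\chi(b'\beta)$ with $\|\beta\|_0\leq(C+1)s$, where $b$ is either dictionary and
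$\chi$ ranges over a fixed finite set of bounded monotone maps. There are at most
$(2p)^{(C+1)s}$ supports to consider, so this class has log covering number
$\lesssim H$ at radius $1/n$. For any bounded class with this property and any
sufficiently small constant $\lambda$, Lemma \ref{lem:offset} gives
\begin{equation}\label{eq:bounded}
|(\En-P)f|\leq2\lambda Pf^2+O_P(H/n)=2\lambda Pf^2+o_P(n^{-1/2})
\qquad\text{uniformly in }f .
\end{equation}
First take $f=1\wedge(b'\beta)^2$, the square of a clipped linear function, and
$\lambda=1/4$. Since $f^2\leq f$, we get $Pf\leq2\En f+o_P(n^{-1/2})$. Work on the
event in Assumption \ref{ass:te}(iv), with $n$ large. For
$\beta=\bar\beta_V-\beta_V$ or $\beta=\bar\beta_Z-\beta_Z$ we have
$|b'\beta|\leq\omega_n\leq1$, so the clipping has no effect. The links are
$1$-Lipschitz, and Assumption \ref{ass:te}(ii)--(iv) therefore give
\[
e_n:=\sup_{V,z}\big\{\|\hat g_{Vz}-g_{Vz}\|_{P,2}^2+\|\hat m_z-m_z\|_{P,2}^2\big\}
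=o_P(n^{-1/2}).
\]
They also give $|\hat g_{Vz}-g_{Vz}|\vee|\hat m_z-m_z|\leq2\omega_n$.

\textsc{Step 3.} (Linearization). Apply (\ref{eq:bounded}) to the differences
$f=\varphi_{Vz}(g,m)-\varphi_{Vz}(g_{Vz},m_z)$, where $g$ and $m$ range over the
sparse fits clipped to $[-C-2,C+2]$ and $[c'/2,1]$, respectively. By Steps 1 and
2, this class has log covering number $\lesssim H$ at radius $1/n$. For large $n$
the clipping does not alter $(\hat g_{Vz},\hat m_z)$. At this pair,
$Pf^2\lesssim e_n$. Conditioning on $X$ also gives
\[
|Pf|=\big|P\big[(\hat g_{Vz}-g_{Vz})(\hat m_z-m_z)/\hat m_z\big]\big|\lesssim e_n .
\]
Hence $\hat\alpha_V(z)-\En\varphi_{Vz}(g_{Vz},m_z)=\En f=o_P(n^{-1/2})$, uniformly
in $V$ and $z$. The components $\hat\gamma_V$ are exactly linear, so the proof is
complete. \qed

\end{document}
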